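\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Localized states at every frequency]{Localized standing waves and breathers
at every frequency in dense point spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
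$$
-\Delta u+V(x)u\pm|u|^{p-2}u=\lambda u\quad\text{on }\Z^N\text{ or }\R^N,\quad p>2,
$$
for $\lambda$ in a region of Anderson localization. Because of small divisors, the known
continuations of linear eigenmodes are confined to Cantor sets of frequencies. We remove this
restriction: a simple eigenmode continues to exponentially localized solutions for \emph{all}
nearby frequencies on one side of the eigenvalue. In dimension one, semi-uniform localization is
the only hypothesis; in higher dimensions we add a weak bound on the clustering of eigenvalues.
For the lattice Anderson model we also show that, almost surely, every frequency in the interior
of the localized spectrum carries infinitely many such solutions. Both results have counterparts
for breathers of Klein--Gordon lattices.
\end{abstract}

\maketitle

\section{Introduction and main results}

Whether the localized modes of a disordered medium survive a nonlinear perturbation has been
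studied since the work of Fr\"ohlich, Spencer and Wayne \cite{FSW}. Let $X=\Z^N$ or $X=\R^N$,
and let $H=-\Delta+V$ act in $L^2(X)$, with $V$ real and bounded. On the lattice,
$\Delta u(x)=\sum_{|y-x|=1}(u(y)-u(x))$. The basic nonlinear modes are the solutions of the
standing wave equation
\begin{equation}\label{eqn:nls}
Hu+\varsigma|u|^{p-2}u=\lambda u\quad\text{on }X
\end{equation}
and the breathers, i.e., the localized time-periodic solutions, of
\begin{equation}\label{eqn:kg}
\partial_t^2q+Hq+\varsigma|q|^{p-2}q=0\quad\text{on }\R\times\Z^N.
\end{equation}
Here $p>2$ and $\varsigma\in\{-1,1\}$. For random lattice potentials, Albanese, Fr\"ohlich and
Spencer \cite{AF1,AFS,AF2} constructed such solutions near eigenfunctions of $H$, with the
bifurcation parameter restricted to a set of Cantor type. Quasi-periodic localized solutions were
later found by Bourgain and Wang \cite{BW} at large disorder and by Liu and Wang \cite{LW} at
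arbitrary disorder in dimension one, again after removing resonant parameters. The survey
\cite{FKS} contains many further references.

This paper is about the frequencies which these constructions leave out. The numerical work of
Kopidakis and Aubry \cite{KA} describes them as forbidden gaps, opened by resonances with distant
linear modes, and finds that breathers delocalize when they are continued in the frequency.
One may therefore ask whether localized solutions exist at all for these frequencies. Two
difficulties arise. Since the eigenvalues of $H$ are dense, neither classical bifurcation theory
nor the variational theory of gap solitons \cite{P} applies. Moreover, the obstruction is real at
the linear level. By results of del Rio, Makarov and Simon \cite{DMS} and Gordon \cite{G}, for a
dense $G_\delta$ set of energies in the spectrum of the one-dimensional Anderson model, the
equation $Hu=\lambda u$ has no nontrivial solution which is square summable on a half-line. We
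will show that, in spite of this, no frequency has to be excluded.

Our approach is to invert the linear operator on most eigenmodes, and to invert the
\emph{nonlinearity} on those for which the divisor is too small. Solving for resonant modes by
means of the monotonicity of the nonlinearity is an old device for the vibrating string, due to
Rabinowitz \cite{R}. Inverting the nonlinearity also underlies the dual method, see \cite{BCN}
and, for frequencies in continuous spectrum, \cite{EW}. For the string, Ficek and Maliborski
\cite{FM} have given evidence that solutions, possibly large ones, exist at all frequencies. In
our setting no spectral gap separates the two kinds of modes, and the main task is to find a
dividing line between them.

We use two hypotheses, relative to a bounded open set $I\subset\R$.
\begin{itemize}
\item[(H1)] The range of $1_I(H)$ has an orthonormal basis of real eigenfunctions $\phi_j$, with
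eigenvalues $E_j$. There are $\gamma>0$, points $x_j\in X$ and a nondecreasing function $\omega$
with $\log(2+r)\leq\omega(r)=o(r)$ such that
$$
|\phi_j(x)|\leq e^{\omega(|x_j|)-\gamma|x-x_j|}\quad\text{for all }j\text{ and }x.
$$
\item[(H2)] There is a nondecreasing function $m\geq1$ with $m(r)^2\omega(r)=o(r)$ and, for every
$\eps>0$, a constant $C_\eps$ such that
$$
\#\{j\,:\,|x_j|\leq r,\ |E_j-\lambda|\leq e^{-\eps r}\}\leq C_\eps m(r)
\quad\text{for all }r\geq0,\ \lambda\in\R.
$$
\end{itemize}
Condition (H1) is the semi-uniform localization of eigenfunctions (SULE) introduced in
\cite{DJLS}. We write (H1$'$) if it holds with $\omega(r)=O(r^\beta)$ for some
$\beta<\frac1{2N+1}$. For Anderson models, (H1$'$) is known to hold almost surely in the usual
regimes of localization \cite{DJLS,GD,GK}. On the lattice, with a bounded single-site density,
these include the whole spectrum if $N=1$ \cite{KS} or if the disorder is large \cite{A}.
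Condition (H2) limits the number of near resonances, but not their strength. In particular, it
places no arithmetic restriction on $\lambda$.

Our first result is deterministic. It is a bifurcation theorem, and a Lyapunov center theorem,
without gaps.

\begin{theorem}\label{thm1}
Let $p>2$ and $\varsigma\in\{-1,1\}$. Assume {\rm(H1)} and, if $N\geq2$, also {\rm(H2)}. Let
$E\in I$ be a simple eigenvalue of $H$ with real normalized eigenfunction $\phi$. Then there are
$\kappa,\delta_0>0$ with the following properties.
\begin{itemize}
\item[(i)] For every $\lambda$ with $0<\varsigma(\lambda-E)<\delta_0$, equation \eqref{eqn:nls}
has a real, exponentially decaying solution $u_\lambda\neq0$, and
$$
\sup_{x\in X}e^{\kappa|x|}\Bigl||\lambda-E|^{-\frac1{p-2}}u_\lambda(x)
-\|\phi\|_p^{-\frac p{p-2}}\phi(x)\Bigr|\to0\quad\text{as }\lambda\to E.
$$
\item[(ii)] Let $X=\Z^N$ and $E>0$. Suppose that, for all odd $l\geq3$, the number $l^2E$ is
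neither an eigenvalue of $H$ nor a point of $\sigma(H)\setminus I$. Then for every $\lambda$ with
$0<\varsigma(\lambda-E)<\delta_0$, equation \eqref{eqn:kg} has a real, exponentially localized
solution $q_\lambda$ of minimal period $2\pi/\sqrt\lambda$. For a constant $c>0$,
$$
\sup_{t,x}e^{\kappa|x|}\Bigl||\lambda-E|^{-\frac1{p-2}}q_\lambda(t,x)
-c\cos(\sqrt\lambda\,t)\phi(x)\Bigr|\to0\quad\text{as }\lambda\to E.
$$
\end{itemize}
\end{theorem}

In dimension one all eigenvalues are simple. Part (i) thus applies to every eigenfunction of any
one-dimensional operator with SULE. Examples are, almost surely, the Anderson model with an
arbitrary bounded nondegenerate single-site law, including the Bernoulli law \cite{Bu}, and the
supercritical almost Mathieu operator with Diophantine frequency \cite{JK}. For $N\geq2$ we show in
Lemma~\ref{lem:wegner} that (H2) follows from (H1$'$) and a Wegner estimate. This covers lattice
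and continuum Anderson models with regular single-site laws, but not the Bernoulli law. For the
simplicity of their eigenvalues, see \cite{S,DE}.

The heart of the proof is Lemma~\ref{lem:resonant}. We group the near resonant eigenfunctions into
thin spherical shells. In each shell, the pigeonhole principle provides an amplitude at which every
divisor is either much larger or much smaller than the nonlinear frequency shift. What gets
excluded is thus a set of auxiliary amplitudes, and not a set of frequencies. Schauder's theorem
then takes the place of the Newton iteration.

The intervals given by Theorem~\ref{thm1} depend on the eigenvalue, and they need not cover the
spectrum. Our second result shows that in the Anderson model the remaining frequencies occur as
well. Let $V(x)$, $x\in\Z^N$, be independent random variables whose common law has a bounded
density and has support $[a,b]$. Then $\sigma(H)=[a,b+4N]$ almost surely.

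\begin{theorem}\label{thm2}
Let $p>2$ and $\varsigma\in\{-1,1\}$, and suppose that this Anderson model satisfies {\rm(H1$'$)}
on $I$ almost surely. Then the following holds with probability one.
\begin{itemize}
\item[(i)] For every $\lambda\in I\cap(a,b+4N)$, equation \eqref{eqn:nls} has infinitely many
real, exponentially decaying solutions.
\item[(ii)] If $a\geq0$ and $[a,b+4N]\subset I$, then for every $\lambda\in(a,b+4N)$, equation
\eqref{eqn:kg} has infinitely many real, exponentially localized solutions which are even in $t$
and have minimal period $2\pi/\sqrt\lambda$.
\end{itemize}
\end{theorem}

The order of the quantifiers matters here: one set of potentials of full measure serves for all
$\lambda$. In dimension one at any disorder, and in every dimension at large disorder, the theorem
applies to the entire interior of the spectrum.

\bigskip

Section 2 sets up a framework common to both equations, solves the resonant part of the problem
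and derives an existence criterion (Proposition~\ref{prop:criterion}). In Section 3 we verify (H2)
and prove Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section 4.

\section{The fixed point framework}

\subsection{Notation and preliminaries}
Functions are real-valued, $\|\cdot\|_s$ is the norm of $L^s$, and $\psi\otimes\psi$ is the
operator $f\mapsto\langle\psi,f\rangle\psi$. We put $g(u)=|u|^{p-2}u$. Under (H1),
\begin{equation}\label{eqn:trace}
\sup_{x\in X}\sum_j\phi_j(x)^2<\infty\qquad\text{and}\qquad
\#\{j\,:\,|x_j|\leq r\}\leq C(1+r)^N.
\end{equation}
The first bound holds because $1_I(H)$ maps $L^2$ boundedly into $L^\infty$. It implies the
second, since for large $r$ every $\phi_j$ with $|x_j|\leq r$ has at least half of its mass in
$\{|x|\leq2r\}$.

In the rest of this section we assume (H1) and (H2), and $\lambda$ ranges over a compact interval
$\Lambda$. We treat two cases together.
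\begin{itemize}
\item[(S)] $\cX=X$ and $L_\lambda=H-\lambda$. The interval $\Lambda$ does not meet
$\sigma(H)\setminus I$.
\item[(K)] $\cX=\T\times\Z^N$, where $\T=\R/2\pi\Z$ has measure one, and
$L_\lambda=\lambda\partial_\theta^2+H$. We only consider functions with
$u(-\theta,\cdot)=u(\theta,\cdot)=-u(\theta+\pi,\cdot)$, a class preserved by $g$. The interval
$\Lambda$ lies in $(0,\infty)$, and $l^2\Lambda$ does not meet $\sigma(H)\setminus I$ for any odd
$l$. For $x\in\cX$, $|x|$ denotes the length of the lattice component.
\end{itemize}
If $\varsigma\nu>0$ and $L_\lambda u+\nu g(u)=0$, then $|\nu|^{\frac1{p-2}}u$ solves
\eqref{eqn:nls} in case (S). In case (K) it solves \eqref{eqn:kg}, after setting
$\theta=\sqrt\lambda\,t$.

Let $Y_s$ be the Banach space of continuous functions on $\cX$ for which
$$
|u|_s:=\sup_{x\in\cX}e^{s|x|}|u(x)|<\infty.
$$
For a small $\kappa>0$ we set
$$
\eps=\frac{(p-2)\kappa}3,\qquad\kappa_i=\kappa+i\eps,\qquad\tau=\frac\gamma{2p},
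$$
and we always require $\kappa_3\leq\min\{\tau,1\}$. Since $\kappa_3=(p-1)\kappa$, the map
$g:Y_\kappa\to Y_{\kappa_3}$ is Lipschitz on bounded sets. Operator norms without a subscript refer
to maps $Y_{\kappa_3}\to Y_{\kappa_1}$.

\begin{lemma}\label{lem:linear}
After multiplying $\omega$ by a constant, the following holds for all small $\kappa>0$. There are
numbers $r_j\geq0$ and an orthonormal family $(\varphi_j)_j$ in $L^2(\cX)$, independent of
$\lambda$, such that $L_\lambda\varphi_j=\mu_j(\lambda)\varphi_j$ and
\begin{itemize}
\item[(i)] $|\varphi_j(x)|\leq e^{\omega(r_j)-\gamma||x|-r_j|}$;
\item[(ii)] $\#\{j:r_j\leq r\}\leq e^{\omega(r)}$ and
$\int_\cX e^{-\frac\gamma2||x|-r|}\,dx\leq e^{\omega(r)}$ for all $r\geq0$;
\item[(iii)] $\#\{j:r_j\leq r,\ |\mu_j(\lambda)|\leq e^{-\eps r/2}\}\leq C_1m(r)$ for all $r\geq0$
and $\lambda\in\Lambda$, with a constant $C_1$;
\item[(iv)] there are compact operators $R^{\rm out}_\lambda:Y_{\kappa_3}\to Y_{\kappa_1}$, norm
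continuous in $\lambda\in\Lambda$, with
$L_\lambda R^{\rm out}_\lambda=1-\sum_j\varphi_j\otimes\varphi_j$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (S) take $\varphi_j=\phi_j$, $r_j=|x_j|$ and $\mu_j=E_j-\lambda$. In case (K), note that
the norm of $H$ on the weighted spaces $Y_s$ over $\Z^N$ is bounded for $0\leq s\leq1$. Fix $l_0$
such that $l_0^2\min\Lambda$ exceeds twice this bound. We take the functions
$\sqrt2\cos(l\theta)\phi_j$ with $l\leq l_0$ odd, with radii $|x_j|$ and eigenvalues
$E_j-l^2\lambda$. In both cases, (i)--(iii) follow from (H1), \eqref{eqn:trace} and (H2).

If the indices are ordered by increasing $r_j$, then (ii) gives $j\leq e^{\omega(r_j)}$. As
$\omega(r)=o(r)$, we get
\begin{equation}\label{eqn:sums}
\sum_je^{-2\omega(r_j)}<\infty\quad\text{and}\quad
\sum_je^{3\omega(r_j)-\delta r_j}<\infty\quad\text{for all }\delta>0.
\end{equation}
For $0\leq s,s'\leq\frac\gamma2$, (i) and (ii) also yield
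\begin{equation}\label{eqn:rank_one}
|\langle\varphi_j,f\rangle|\,|\varphi_j|_{s'}\leq e^{3\omega(r_j)-(s-s')r_j}|f|_s.
\end{equation}

We prove (iv), first in case (S). Let $P=1_I(H)$. On the range of $1-P$ we have
$\|(H-\lambda-i)^{-1}\|_{L^2\to L^2}\leq c_0<1$, uniformly in $\lambda\in\Lambda$. We define
\begin{equation}\label{eqn:series}
R^{\rm out}_\lambda=(H-\lambda)^{-1}(1-P)=\sum_{n\geq1}(-i)^{n-1}(H-\lambda-i)^{-n}(1-P).
\end{equation}
Let $L^2_s$ carry the norm $\|e^{s\sqrt{1+|x|^2}}u\|_2$. By \eqref{eqn:sums} and
\eqref{eqn:rank_one}, $1-P$ maps $Y_{\kappa_3}$ boundedly into
$Y_{\kappa_{5/2}}\subset L^2_{\kappa_2}$. Conjugation with the weight changes $H$ by a relatively
bounded operator of size $O(s)$. Hence $(H-\lambda-i)^{-1}$ has norm at most $1+Cs$ on $L^2_s$ for
small $s$ (the Combes--Thomas argument \cite{CT}).

The ratio $\alpha=\kappa_{3/2}/\kappa_2<1$ depends on $p$ only. By H\"older's inequality, the
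$n$-th term in \eqref{eqn:series} maps $Y_{\kappa_3}$ to $L^2_{\kappa_{3/2}}$ with norm at most
$$
C_\kappa\bigl((1+C\kappa_2)^\alpha c_0^{1-\alpha}\bigr)^n.
$$
For small $\kappa$, $R^{\rm out}_\lambda$ is therefore bounded between these spaces and continuous
in $\lambda$. The same is true with target $Y_{\kappa_{3/2}}$. This is trivial on the lattice. On
$\R^N$ it follows from interior elliptic estimates for $(H-\lambda)u=(1-P)f$, which also bound the
gradient with the same weight. Compactness in $Y_{\kappa_1}$ follows from the Arzel\`a--Ascoli
theorem.

In case (K), let $R^{\rm out}_\lambda$ act on the coefficient of $\cos(l\theta)$ as
$(H-l^2\lambda)^{-1}(1-P)$ if $l\leq l_0$, and as $(H-l^2\lambda)^{-1}$ if $l>l_0$. The former
operators have just been treated. The latter have norm $O(l^{-2})$ on $Y_{\kappa_3}$ by the choice
of $l_0$. All terms are compact into $Y_{\kappa_1}$ and continuous in $\lambda$, and their sum
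converges in norm, uniformly in $\lambda$.
\end{proof}

We fix such a $\kappa$. Given $\lambda\in\Lambda$ and $r_0>0$, we call the indices in
$$
\cR=\cR(\lambda,r_0):=\{j\,:\,r_j\geq r_0,\ |\mu_j(\lambda)|\leq e^{-\eps r_j}\}
$$
\emph{resonant}, and we let $\Pi=\sum_{j\in\cR}\varphi_j\otimes\varphi_j$. If
$\mu_j(\lambda)\neq0$ for the finitely many $j$ with $r_j<r_0$, we can define
$$
R_{\lambda,r_0}:=R^{\rm out}_\lambda+\sum_{j\notin\cR}\frac{\varphi_j\otimes\varphi_j}{\mu_j(\lambda)}.
$$
Indeed, by \eqref{eqn:rank_one} and \eqref{eqn:sums},
\begin{equation}\label{eqn:tail}
\sum_{j\notin\cR,\ r_j\geq r_0}\frac{\|\varphi_j\otimes\varphi_j\|}{|\mu_j(\lambda)|}
\leq\zeta(r_0):=\sum_{r_j\geq r_0}e^{3\omega(r_j)-\eps r_j},
\end{equation}
where $\zeta(r_0)\to0$ as $r_0\to\infty$. Thus $R_{\lambda,r_0}:Y_{\kappa_3}\to Y_{\kappa_1}$ is
compact and, since $L_\lambda$ is closed in $L^2$,
\begin{equation}\label{eqn:inverse}
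L_\lambda R_{\lambda,r_0}=1-\Pi.
\end{equation}

\subsection{Resonant modes and an existence criterion}
With Section 4 in mind, we include a continuous, compactly supported function $U$ on $X$ and study
\begin{equation}\label{eqn:general}
L_\lambda u+\nu F(u)=0,\qquad F(u):=g(u)+Uu,\qquad\nu\neq0.
\end{equation}
We look for $u=w+v$, with $v$ in the range of $\Pi$. The next lemma turns the equation for $v$ into
a fixed point problem on a small compact set. It uses no lower bound for the divisors, which are
even allowed to vanish.

\begin{lemma}\label{lem:resonant}
Given $U$, $M\geq1$ and $0<\eta\leq1$, there is $r_*$ with the following property. For all
$r_0\geq r_*$, $\lambda\in\Lambda$ and $\nu\neq0$, there exist a nonempty compact convex set
$\cV\subset\{v\in Y_\kappa:|v|_\kappa\leq\eta\}$ and a continuous map
$$
\Psi:\{w\in Y_{\kappa_1}\,:\,|w|_{\kappa_1}\leq M\}\times\cV\to\cV
$$
such that $\Psi(w,v)=v$ implies $L_\lambda v=-\nu\Pi F(w+v)$.
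\end{lemma}

\begin{proof}
If $\cR$ is empty, take $\cV=\{0\}$. Otherwise we proceed in four steps. All lower bounds imposed
on $r_0$ will be independent of $\lambda$ and $\nu$. Put
$$
q_1=2p+4,\quad q_2=3p+6,\quad q_3=q_1+\frac{2q_2}{p-2}+3,\quad
\vartheta=\min\Bigl\{\frac12,\frac\eps{\tau+\kappa_1}\Bigr\}.
$$

\emph{Step 1: shells.} Let $\ell(r)=2q_3C_1\tau^{-1}m(2r)\omega(2r)$ and
$$
Z=\bigcup_{j\in\cR}[r_j-\ell(r_j),r_j+\ell(r_j)].
$$
Since $m^2\omega=o(r)$, we may take $r_0$ so large that $\ell(s)\leq s/2$ and
$2C_1m(s)\ell(s)\leq\vartheta s/4$ for $s\geq r_0$. By Lemma~\ref{lem:linear}(iii), at most
$C_1m(s)$ resonant indices satisfy $s/2<r_j\leq s$, and there are none if $s<r_0$. Only indices
with $r_j\leq2r$ contribute to $Z\cap[0,r]$. Summing over $s=2r,r,r/2,\dots$, we obtain
\begin{equation}\label{eqn:density}
|Z\cap[0,r]|\leq\vartheta r\quad\text{for all }r\geq0.
\end{equation}
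The components $Z_k$ of $Z$ are therefore compact intervals. With $z_k=\max Z_k$ we have
$|Z_k|\leq\vartheta z_k\leq z_k/2$. Set
$$
\cR_k=\{j\in\cR:r_j\in Z_k\},\quad n_k=\#\cR_k,\quad K_k=e^{2\omega(z_k)},\quad
\ell_k=\tau^{-1}q_3n_k\log K_k.
$$
For $j\in\cR_k$ we have $z_k/2<r_j\leq z_k$. Hence $n_k\leq C_1m(z_k)$ and
\begin{equation}\label{eqn:ell}
\ell_k\leq\ell(r_j)\leq\dist(r_j,\R\setminus Z_k)\leq\vartheta z_k\quad\text{for }j\in\cR_k.
\end{equation}
By \eqref{eqn:sums}, a large $r_0$ makes all $K_k$ as large as we wish and ensures
\begin{equation}\label{eqn:sumK}
\sum_kK_k^{-1}\leq\eta.
\end{equation}

Let $\cH_k$ be the span of the $\varphi_j$ with $j\in\cR_k$, and let
$d_k(x)=\min_{j\in\cR_k}||x|-r_j|$. Since $n_k\leq e^{\omega(z_k)}$,
Lemma~\ref{lem:linear}(i),(ii) give
\begin{equation}\label{eqn:pointwise}
|f|\leq K_k\|f\|_2\,e^{-\gamma d_k}\quad\text{for }f\in\cH_k,\qquad
\int_\cX e^{-\frac\gamma2d_k}\,dx\leq K_k.
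\end{equation}
Using $\|f\|_2^2\leq\|f\|_p\|f\|_{\frac p{p-1}}$ and $(p-1)\tau\leq\frac\gamma2$, we deduce that
\begin{equation}\label{eqn:block}
\|f\|_2\leq K_k^2\|f\|_p\quad\text{and}\quad
\int_\cX|f|e^{(p-1)\tau d_k}\,dx\leq K_k^2\|f\|_2\quad\text{for }f\in\cH_k.
\end{equation}

\emph{Step 2: amplitudes.} The function $h(r)=\kappa_1|[0,r]\setminus Z|$ is constant on each
$Z_k$, and it is Lipschitz with constant $\kappa_1\leq\tau$. By \eqref{eqn:density},
$(1-\vartheta)\kappa_1r\leq h(r)\leq\kappa_1r$. The numbers $\rho_k=e^{-h(z_k)}$ thus satisfy
\begin{equation}\label{eqn:rho}
e^{-\kappa_1|x|}\leq\rho_ke^{\tau d_k(x)},\qquad
\rho_{k'}\leq\rho_ke^{\tau\dist(Z_k,Z_{k'})},\qquad
\rho_k\leq e^{-(1-\vartheta)\kappa_1z_k}.
\end{equation}
Consider the $n_k+1$ candidates $s=\rho_kK_k^{q_1+2q_2i/(p-2)}$, $i=0,\dots,n_k$. The corresponding
open intervals
$$
\bigl(|\nu|s^{p-2}K_k^{-q_2},\ |\nu|s^{p-2}K_k^{q_2}\bigr)
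$$
are disjoint. One of them therefore contains none of the $n_k$ numbers $|\mu_j|$, $j\in\cR_k$.
Call the corresponding candidate $s_k$. Then
\begin{equation}\label{eqn:s}
\rho_kK_k^{q_1}\leq s_k\leq\rho_kK_k^{(q_3-3)n_k},
\end{equation}
and $\cH_k=\cH_k'\oplus\cH_k''$, where the summands are spanned by the $\varphi_j$, $j\in\cR_k$,
with
\begin{equation}\label{eqn:gap}
|\mu_j|\leq|\nu|s_k^{p-2}K_k^{-q_2}\qquad\text{and}\qquad
|\mu_j|\geq|\nu|s_k^{p-2}K_k^{q_2},
\end{equation}
respectively. We write $\Pi_k'$ and $\Pi_k''$ for the orthogonal projections onto these summands.

\emph{Step 3: the set $\cV$.} Let $\cV$ consist of all sums $v=\sum_kv_k$, where
$$
v_k=v_k'+v_k''\in\cH_k'\oplus\cH_k'',\qquad\|v_k'\|_2\leq s_k,\qquad\|v_k''\|_2\leq K_k^{-q_1}s_k.
$$
From \eqref{eqn:pointwise}, \eqref{eqn:s} and $e^{\tau\ell_k}=K_k^{q_3n_k}$ we get
\begin{equation}\label{eqn:vk}
|v_k|\leq2K_ks_ke^{-\gamma d_k}\leq K_k^{-1}\rho_ke^{\tau\ell_k-\tau d_k}.
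\end{equation}
Since $|x|\leq z_k+d_k(x)$, it follows from \eqref{eqn:ell}, \eqref{eqn:rho} and the choice of
$\vartheta$ that
$$
|v_k|_\kappa\leq K_k^{-1}e^{(\kappa-(1-\vartheta)\kappa_1+\tau\vartheta)z_k}\leq K_k^{-1}.
$$
By \eqref{eqn:sumK}, the series for $v$ converges in $Y_\kappa$, uniformly on $\cV$, and
$|v|_\kappa\leq\eta$. As each $v_k$ ranges over a finite-dimensional compact convex set, $\cV$ is
compact and convex.

For $k'\neq k$, \eqref{eqn:ell} implies $d_k+d_{k'}\geq\ell_{k'}+\dist(Z_k,Z_{k'})$. Together with
\eqref{eqn:vk} and \eqref{eqn:rho}, this gives $|v_{k'}|\leq K_{k'}^{-1}\rho_ke^{\tau d_k}$.
Consequently, if $u=w+v$ with $|w|_{\kappa_1}\leq M$ and $v\in\cV$, then
\begin{equation}\label{eqn:others}
|u-v_k|\leq(M+1)\rho_ke^{\tau d_k}\qquad\text{and}\qquad
|Uu|\leq C\bigl(\rho_ke^{\tau d_k}\bigr)^{p-1}.
\end{equation}
The second bound uses \eqref{eqn:rho} and the compact support of $U$. From here on, $C$ depends
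only on $p$, $M$ and $U$.

\emph{Step 4: the map $\Psi$.} Let $u=w+v$ be as above. We define
$\Psi(w,v)=\sum_k(f_k'+f_k'')$ as follows, writing $K,s,\rho,d$ for $K_k,s_k,\rho_k,d_k$.

On $\cH_k''$ we invert the linear part. Let $f_k''\in\cH_k''$ solve
\begin{equation}\label{eqn:lin_step}
L_\lambda f_k''=-\nu\Pi_k''F(u).
\end{equation}
By \eqref{eqn:vk} and \eqref{eqn:others}, $|F(u)|\leq C(Kse^{\tau d})^{p-1}$. So
\eqref{eqn:block} gives $\|\Pi_k''F(u)\|_2\leq CK^{p+1}s^{p-1}$, and by \eqref{eqn:gap},
\begin{equation}\label{eqn:est1}
\|f_k''\|_2\leq CK^{p+1-q_2}s=CK^{-1}K^{-q_1}s.
\end{equation}

On $\cH_k'$ we invert the nonlinearity. Put
$$
y=u-v_k',\qquad\xi=-\nu^{-1}L_\lambda v_k'-\Pi_k'(Uu)\in\cH_k'.
$$
The function $f\mapsto\frac1p\|f+y\|_p^p-\langle\xi,f\rangle$ is strictly convex and coercive on
$\cH_k'$. Its minimizer $f=f_k'$ is the unique solution in $\cH_k'$ of
\begin{equation}\label{eqn:nonlin_step}
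\Pi_k'g(f+y)=\xi.
\end{equation}
Since $y=(u-v_k)+v_k''$ and $\rho\leq K^{-q_1}s$, the bounds \eqref{eqn:pointwise},
\eqref{eqn:block}, \eqref{eqn:gap} and \eqref{eqn:others} show that
$$
|y|\leq CK^{1-q_1}se^{\tau d},\qquad\|\xi\|_2\leq\bigl(K^{-q_2}+CK^{2-q_1}\bigr)s^{p-1}.
$$
Distinguishing the cases $|f|\geq2|y|$ and $|f|<2|y|$, one checks the pointwise inequality
$$
2^{1-p}|f|^p\leq g(f+y)f+3^p|y|^{p-1}|f|.
$$
We integrate it and use \eqref{eqn:nonlin_step}, \eqref{eqn:block} and $p-1>1$ to find
$$
K^{-2p}\|f\|_2^p\leq\|f\|_p^p\leq CK^{3-q_1}s^{p-1}\|f\|_2.
$$
By the definition of $q_1$, this means
\begin{equation}\label{eqn:est2}
\|f_k'\|_2^{p-1}\leq CK^{-1}s^{p-1}.
\end{equation}

For large $r_0$ we have $K_k\geq C$ for all $k$. Then \eqref{eqn:est1} and \eqref{eqn:est2} show
that $\Psi(w,v)\in\cV$. Each $f_k''$ depends continuously on $(w,v)$. So does each $f_k'$, because
it stays in a compact set and is the unique solution of \eqref{eqn:nonlin_step}. Uniform
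convergence of the series gives the continuity of $\Psi$.

Finally, if $\Psi(w,v)=v$, then $f_k'+y=u$. Equations \eqref{eqn:lin_step} and
\eqref{eqn:nonlin_step} then say that $L_\lambda v_k=-\nu(\Pi_k'+\Pi_k'')F(u)$ for every $k$.
Summation in $L^2$ completes the proof.
\end{proof}

It remains to couple this with the equation for $w$. In both applications, the latter will be close
to the one-dimensional problem $w=\langle\psi,g(w)\rangle\psi$.

\begin{proposition}\label{prop:criterion}
Let $\psi\in Y_{\kappa_1}\setminus\{0\}$, $\alpha_0=\|\psi\|_p^{-\frac p{p-2}}$ and $\delta>0$.
There is $\eta>0$ and, for every $U$, a number $r_*$ such that the following holds. Let
$r_0\geq r_*$, $\lambda\in\Lambda$ and $\nu\neq0$. Suppose that $R=R_{\lambda,r_0}$ is defined, that
$1+\nu RU$ is invertible on $Y_{\kappa_1}$, and that
$$
T:=-\nu(1+\nu RU)^{-1}R\quad\text{satisfies}\quad\|T-\psi\otimes\psi\|<\eta.
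$$
Then \eqref{eqn:general} has a solution $u$ with $|u-\alpha_0\psi|_\kappa\leq\delta$.
\end{proposition}

\begin{proof}
Choose a compact interval $J\subset(0,2\alpha_0)$, with $\alpha_0$ in its interior, such that
$|J|\,|\psi|_\kappa\leq\delta/3$. For $e\in Y_{\kappa_1}$, the function
$\beta\mapsto\langle\psi,g(\beta\psi+e)\rangle$ is an increasing bijection of $\R$. Its inverse
$A(\cdot,e)$ is jointly continuous, and $A(\alpha,0)=\alpha_0(\alpha/\alpha_0)^{\frac1{p-1}}$ maps
$J$ into its interior. Hence $A(J\times D)\subset J$ for a closed ball
$D=\{|e|_{\kappa_1}\leq\delta'\}$ with $0<\delta'\leq\min\{1,\delta/3\}$. Let
$$
M=2\alpha_0|\psi|_{\kappa_1}+1,\qquad\eta=\tfrac12\delta'M^{1-p}.
$$
For $|w|_{\kappa_1}\leq M$ and $|v|_\kappa\leq1$, define
$$
\cE(w,v)=(T-\psi\otimes\psi)g(w)+T\bigl(g(w+v)-g(w)+Uv\bigr).
$$
Then $|\cE(w,v)|_{\kappa_1}\leq\frac12\delta'+C|v|_\kappa$, where $C\geq1$ depends only on $p$,
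$\kappa$, $\psi$ and $U$. We take $r_*$, $\cV$ and $\Psi$ from Lemma~\ref{lem:resonant}, with
$\delta'/(2C)$ in place of the number $\eta$ there. The map
$$
(\alpha,e,v)\mapsto\bigl(A(\alpha,e),\ \cE(\alpha\psi+e,v),\ \Psi(\alpha\psi+e,v)\bigr)
$$
sends the closed convex set $J\times D\times\cV$ continuously into itself. Its image is relatively
compact, since $T$ is a compact operator. By Schauder's theorem it has a fixed point
$(\alpha,e,v)$.

Put $w=\alpha\psi+e$ and $u=w+v$, so that $|u-\alpha_0\psi|_\kappa\leq\delta$. Since
$\alpha=\langle\psi,g(w)\rangle$ and $e=\cE(w,v)$, we have $w=T(g(u)+Uv)$. Applying $1+\nu RU$
gives $w=-\nu RF(u)$. By \eqref{eqn:inverse}, $L_\lambda w=-\nu(1-\Pi)F(u)$, while
$L_\lambda v=-\nu\Pi F(u)$ by Lemma~\ref{lem:resonant}. The sum of these two equations is
\eqref{eqn:general}.
\end{proof}

\section{Existence and asymptotics of bifurcating solutions}

We begin with two sufficient conditions for (H2). In both proofs it is enough to consider large $r$,
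by \eqref{eqn:trace}.

\begin{lemma}\label{lem:one_dim}
If $N=1$, then {\rm(H1)} implies {\rm(H2)} with $m\equiv1$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and let $\delta>0$ be small. For $y\in X$, put $D=\{x\in X:|x-y|\leq2\delta r\}$.
Consider an index $j$ with $|x_j|\leq r$, $|x_j-y|\leq\delta r$ and
$|E_j-\lambda|\leq e^{-\eps r}$. By (H1),
$$
\|\phi_j\|_{L^2(X\setminus D)}\leq Ce^{\omega(r)-\gamma\delta r}.
$$
Let $f_j$ solve $-\Delta f+Vf=\lambda f$ with the same Cauchy data at $y$ as $\phi_j$. The
$\phi_j$ are uniformly bounded by \eqref{eqn:trace}, so Gronwall's inequality gives
$|\phi_j-f_j|\leq Ce^{C_0\delta r-\eps r}$ on $D$. Here $C_0$ depends only on $\|V\|_\infty$ and $I$.

With $\delta=\eps/(2C_0)$ we obtain $\|\phi_j-1_Df_j\|_2\leq\frac12$ for large $r$, uniformly in
$j$, $y$ and $\lambda$. The functions $1_Df_j$ lie in a space of dimension two, and three
orthonormal vectors cannot all be within distance $\frac12$ of such a space. So there are at most
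two such indices for each $y$. A number of points $y$ depending only on $\delta$ accounts for all
$|x_j|\leq r$.
\end{proof}

The next proof uses the two-cube argument of multiscale analysis \cite{DK}. For a cube $Q$, we write
$H_Q$ for the restriction of $H$ to $Q$, with Dirichlet or periodic boundary conditions.

\begin{lemma}\label{lem:wegner}
Let $V$ be a uniformly bounded random potential whose restrictions to two sets are independent when
their distance exceeds a fixed number. Suppose there are $C,\alpha>0$ and a bounded open set
$I'\supset\overline I$ such that
\begin{equation}\label{eqn:wegner}
\mathbb P\{\dist(E,\sigma(H_Q))\leq\eta\}\leq C\eta^\alpha|Q|^2
\end{equation}
for $E\in I'$, $0<\eta\leq1$ and all cubes $Q=y+[-\ell,\ell]^N$ with $y\in\Z^N$ and large
$\ell\in\N$. Then, almost surely, {\rm(H1$'$)} implies {\rm(H2)}.
\end{lemma}

\begin{proof}
Fix a rational $0<\beta'<\frac1{2N+1}$. For $r\in\N$ let $\ell=\lceil r^{\beta'}\rceil$ and
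$Q_y=y+[-\ell,\ell]^N$, where $y\in\Z^N$ and $|y|\leq2r$. Each $H_{Q_y}$ has at most $C\ell^N$
eigenvalues in $I'$. If $r$ is large and $|y-y'|_\infty>3\ell$, then $H_{Q_y}$ and $H_{Q_{y'}}$ are
independent. By \eqref{eqn:wegner}, the probability that some such pair has eigenvalues in $I'$
within distance $r^{-n}$ of each other is at most $Cr^{2N}\ell^{3N}r^{-\alpha n}$. For large fixed
$n$ this is summable in $r$. Almost surely, there is thus no such pair once $r$ is large.

Take a potential with this property for all rational $\beta'$ as above, and suppose it satisfies
(H1$'$) with exponent $\beta$. Choose $\beta'>\beta$. Let $|x_j|\leq r$ and
$|E_j-\lambda|\leq e^{-\eps r}$, and let $y_j\in\Z^N$ be nearest to $x_j$. We cut off $\phi_j$
inside $Q_{y_j}$. Since $\omega(r)=o(\ell)$, (H1) and, on $\R^N$, interior gradient estimates give
$$
\dist\bigl(\lambda,\sigma(H_{Q_{y_j}})\bigr)\leq e^{-\eps r}+e^{-c\ell}\leq\tfrac12r^{-n}
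$$
for some $c>0$ and all large $r$. Hence any two of the points $y_j$ are within distance $3\ell$ in
the maximum norm. All these $\phi_j$ then have at least half of their mass in one cube of side
$8\ell$, and by \eqref{eqn:trace} their number is at most $C\ell^N$. Non-integer $r$ are handled by
rounding up and halving $\eps$. This proves (H2) with $m(r)=(1+r)^{N\beta'}$, because
$2N\beta'+\beta<1$.
\end{proof}

The Wegner estimate \eqref{eqn:wegner} holds for the model of Theorem~\ref{thm2} \cite{W}, and for
the standard continuum Anderson models with H\"older continuous single-site law \cite{CHK}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem:one_dim}, (H2) holds in all cases. We work in case (S) for part (i) and in case
(K) for part (ii). By assumption, a small compact interval $\Lambda$ centered at $E$ meets the
requirements of Section 2.1. Moreover, exactly one of the numbers $\mu_j(E)$ vanishes. The
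corresponding eigenfunction is $\psi=\phi$ in case (S) and $\psi=\sqrt2\cos(\theta)\phi$ in case
(K), and $L_\lambda\psi=(E-\lambda)\psi$.

Let $\delta>0$. Take $\eta$ and $r_0=r_*$ from Proposition~\ref{prop:criterion} with $U=0$,
increasing $r_0$ so that it exceeds the radius associated with $\psi$. For $\lambda$ near $E$, the
finitely many other divisors with $r_j<r_0$ stay away from zero. By \eqref{eqn:tail} and
Lemma~\ref{lem:linear}(iv),
$$
R_{\lambda,r_0}=\frac{\psi\otimes\psi}{E-\lambda}+O(1)\quad\text{as }\lambda\to E,\ \lambda\neq E.
$$
With $\nu=\lambda-E$, we get $T=-\nu R_{\lambda,r_0}=\psi\otimes\psi+O(|\lambda-E|)$. For every
$\lambda\neq E$ close enough to $E$, the proposition therefore provides a solution of
$$
L_\lambda u+(\lambda-E)g(u)=0\qquad\text{with}\qquad|u-\alpha_0\psi|_\kappa\leq\delta.
$$
Applying this to a sequence $\delta\to0$, we can select the solutions so that $u\to\alpha_0\psi$ in
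$Y_\kappa$ as $\lambda\to E$. If $\varsigma(\lambda-E)>0$, multiplication by
$|\lambda-E|^{\frac1{p-2}}$ gives $u_\lambda$ and $q_\lambda$. In case (K), $u$ is $C^2$ in $\theta$
by the equation. Its minimal period is $2\pi$, because its first harmonic does not vanish.
\end{proof}

\begin{remark}
We do not claim that $u_\lambda$ is unique or that it depends continuously on $\lambda\neq E$. The
splitting \eqref{eqn:gap} changes with $\lambda$, and different values of $\lambda$ may select
different branches. The theorem is thus compatible with the delocalization along continuous
branches observed in \cite{KA}.
\end{remark}

\section{Multiplicity of localized states in the Anderson model}

We now work under the assumptions of Theorem~\ref{thm2}. By Lemma~\ref{lem:wegner}, (H2) holds
almost surely. Given a frequency $\lambda_0$, we will change the potential in a cube so that
$\lambda_0$ is almost an eigenvalue. Proposition~\ref{prop:criterion} then produces solutions for all
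frequencies near $\lambda_0$, and ergodicity shows that such configurations occur infinitely often.

For a cube $Q\subset\Z^N$, let $\partial Q$ be the set of its sites having a neighbor outside $Q$.
Restrictions such as $H_Q=1_QH1_Q$ are now plain truncations, and we identify vectors in $\R^Q$
with functions supported in $Q$.

\begin{lemma}\label{lem:green}
Fix a cube $Q$ and a number $\lambda_0$ which lies in $I$ or outside $[a,b+4N]$. Almost surely, the
following holds in case (S), for all small $\kappa$.
\begin{itemize}
\item[(i)] The operator $G:=R_{\lambda_0,r_0}$ is defined and independent of $r_0$ for large $r_0$.
It is symmetric, $(H-\lambda_0)G=1$, and
\begin{equation}\label{eqn:close}
\limsup_{\lambda\to\lambda_0}\|R_{\lambda,r_0}-G\|\leq2\zeta(r_0).
\end{equation}
\item[(ii)] The matrix $\Gamma=1_QG1_Q$ is invertible, and the rows of $\Gamma^{-1}$ indexed by
$Q\setminus\partial Q$ agree with those of $H_Q-\lambda_0$.
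\end{itemize}
\end{lemma}

\begin{proof}
By spectral averaging \cite{SW}, $\mathbb E\langle\delta_x,1_J(H)\delta_x\rangle\leq C|J|$ for every
site $x$ and every interval $J$. The same is true for $H_{\Z^N\setminus Q}$. Almost surely,
$\lambda_0$ is therefore an eigenvalue of neither operator, and
$$
\sum_{r\in\N}\ \sum_{|x|\leq2r}
\bigl\langle\delta_x,1_{[\lambda_0-e^{-\sqrt r},\lambda_0+e^{-\sqrt r}]}(H)\delta_x\bigr\rangle<\infty.
$$
For large $r$, an eigenfunction with $|x_j|\leq r$ and $|E_j-\lambda_0|\leq e^{-\sqrt r}$ would
contribute at least $\frac12$ to the inner sum. Hence $\cR(\lambda_0,r_0)$ is empty for large $r_0$.
Now (i) follows from \eqref{eqn:inverse}, \eqref{eqn:tail} and Lemma~\ref{lem:linear}(iv).

If $f\in\R^Q$ and $\Gamma f=0$, then $Gf$ vanishes on $Q$ and lies in the kernel of
$H_{\Z^N\setminus Q}-\lambda_0$. So $Gf=0$ and $f=0$. For any $f\in\R^Q$, the identity
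$f=(H-\lambda_0)Gf$ reads $f=(H_Q-\lambda_0)\Gamma f$ on $Q\setminus\partial Q$. This proves (ii).
\end{proof}

For $y\in\R^Q$ let $W_y=(y-V)1_Q$. Thus $H+W_y$ is the operator whose potential has been replaced
by $y$ on $Q$. We introduce the symmetric matrix
$$
S(y)=\Gamma^{-1}+W_y.
$$
If $S(y)$ is invertible, then so is $1+\Gamma W_y=\Gamma S(y)$. In that case $1+GW_y$ is invertible
on $Y_{\kappa_1}$, and
\begin{equation}\label{eqn:krein}
(1+GW_y)^{-1}G=G-GW_yS(y)^{-1}\Gamma^{-1}1_QG.
\end{equation}
In the situation of Theorem~\ref{thm2}(ii), $S_l(y)$ denotes the matrix obtained in the same way
from $l^2\lambda_0$ in place of $\lambda_0$.

\begin{lemma}\label{lem:tuning}
For every $\lambda_0\in I\cap(a,b+4N)$ there is a cube $Q$ with the following property. Almost
surely, $S(y_*)$ has a one-dimensional kernel for some $y_*\in(a,b)^Q$. In the situation of
Theorem~\ref{thm2}(ii), and for any $l_0$, one can also arrange that $S_l(y_*)$ is invertible for
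all odd $l$ with $3\leq l\leq l_0$.
\end{lemma}

\begin{proof}
The integrated density of states of $-\Delta$ is continuous, and strictly increasing on $[0,4N]$.
Since $\lambda_0\in(a,b+4N)$, it takes different values at $\lambda_0-a_0$ and $\lambda_0-a_1$ for
suitable $a_0,a_1\in(a,b)$. Choose $Q$ so large that the numbers of negative eigenvalues of the two
matrices $(-\Delta)_Q+a_i-\lambda_0$ differ by more than $2\#\partial Q$.

Let $y^i$ equal $a_i$ on $Q\setminus\partial Q$ and $a_0$ on $\partial Q$. By
Lemma~\ref{lem:green}(ii), $S(y^i)$ differs from $(-\Delta)_Q+a_i-\lambda_0$ by a symmetric matrix
of rank at most $\#\partial Q$. So $S(y^0)$ and $S(y^1)$ have different numbers of negative
eigenvalues.

Pass from $y^0$ to $y^1$ by changing one coordinate at a time. After adding a small positive
constant to all coordinates, we may assume that $S$ is invertible at each of the finitely many
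points visited. At some step, which concerns a site $x_0\in Q\setminus\partial Q$, the number of
negative eigenvalues changes. It changes by one, because the perturbation has rank one.

Write $y=(y(x_0),y')$. We have shown that, for all $y'$ in a nonempty open subset of
$(a,b)^{Q\setminus\{x_0\}}$, the affine function $y(x_0)\mapsto\det S(y)$ changes sign in $(a,b)$.
Its slope is the determinant of the matrix $S'(y')$ obtained by deleting the row and the column
$x_0$. Hence $S'(y')$ is invertible, and at the zero the kernel of $S(y)$ has dimension one.

By Lemma~\ref{lem:green}(ii), the diagonal entry of $S(y)$ at $x_0$ is $2N+y(x_0)-\lambda_0$. The
zero is therefore
$$
y(x_0)=\lambda_0-2N+\langle f,S'(y')^{-1}f\rangle,
$$
where $f$, the rest of the column $x_0$, does not depend on $y$. This is a rational function of
$y'$, and it tends to $\lambda_0-2N$ along $y'=(s,\dots,s)$ as $s\to\infty$. The corresponding
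rational function for $S_l$ tends to $l^2\lambda_0-2N$, so it is a different one if $\lambda_0>0$
and $l\geq3$. Choosing $y'$ outside a proper algebraic set gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) Fix $\lambda_0\in I\cap(a,b+4N)$. Let $\Omega_n$ be the set of potentials in $[a,b]^{\Z^N}$ for
which \eqref{eqn:nls} has, for every $\lambda$ with $|\lambda-\lambda_0|\leq\frac1n$, a solution
satisfying
\begin{equation}\label{eqn:event}
|u(x)|\leq ne^{-|x|/n}\quad\text{for all }x\qquad\text{and}\qquad\|u\|_2\geq\tfrac1n.
\end{equation}
These conditions define a compact subset of $\ell^2$, so $\Omega_n$ is closed in the product
topology. We claim that $\mathbb P(\Omega_n)>0$ for some $n$.

Take $Q$ from Lemma~\ref{lem:tuning}, and a potential $V$ for which the conclusions of
Lemmas~\ref{lem:green} and~\ref{lem:tuning} hold. Let $e$ be a unit vector in the kernel of
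$S(y_*)$, and put
$$
\psi=G\Gamma^{-1}e=-GW_{y_*}e\in Y_{\kappa_1}.
$$
Then $\psi\neq0$, because $\psi=e$ on $Q$. Let $\eta$ be given by Proposition~\ref{prop:criterion}
for this $\psi$ and for $\delta=\frac12\alpha_0\|\psi\|_\infty$.

For $y=y_*-\nu1_Q$ we have $S(y)=S(y_*)-\nu$, so that $\nu S(y)^{-1}\to-e\otimes e$ as $\nu\to0$.
By \eqref{eqn:krein},
\begin{equation}\label{eqn:limit}
-\nu(1+GW_y)^{-1}G\to\psi\otimes\psi\quad\text{in norm, as }\nu\to0.
\end{equation}
We can thus fix $\nu$ with $\varsigma\nu>0$, and a nonempty open set $O\subset(a,b)^Q$, such that
for all $y\in O$ the operator $1+GW_y$ is invertible and
$$
\bigl\|-\nu(1+GW_y)^{-1}G-\psi\otimes\psi\bigr\|<\eta.
$$
Let $y\in O$ and $U=\nu^{-1}W_y$. By \eqref{eqn:close}, both properties persist when $G$ is replaced
by $R_{\lambda,r_0}$, provided that we first choose $r_0\geq r_*$ large and then take $\lambda$ close
to $\lambda_0$. For all such $\lambda$, Proposition~\ref{prop:criterion} yields a solution of
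$$
(H+W_y-\lambda)u+\nu g(u)=0\qquad\text{with}\qquad|u-\alpha_0\psi|_\kappa\leq\delta.
$$
After multiplication by $|\nu|^{\frac1{p-2}}$, this shows that $V+W_y\in\bigcup_n\Omega_n$ for every
$y\in O$. The set $O$ has positive measure for the law of the potential on $Q$, since the
single-site law has support $[a,b]$. Fubini's theorem now gives $\mathbb P(\bigcup_n\Omega_n)>0$,
which proves the claim.

By ergodicity, almost surely infinitely many translates of $V$ lie in $\Omega_n$. Translating back,
we obtain for every $\lambda$ with $|\lambda-\lambda_0|\leq\frac1n$ a sequence of exponentially
decaying solutions. By \eqref{eqn:event} they tend to zero pointwise, while their $\ell^2$-norms
are at least $\frac1n$. So infinitely many of them are distinct. The integer $n$ depends on
$\lambda_0$ but is not random. Countably many of the intervals
$(\lambda_0-\frac1n,\lambda_0+\frac1n)$ cover $I\cap(a,b+4N)$, and (i) follows.

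(ii) We repeat the argument in case (K), choosing $l_0$ in Lemma~\ref{lem:linear} so large that also
$l_0^2\lambda_0>b+4N$. In the definition of $\Omega_n$, for $n>1/\lambda_0$, we use solutions
$u(\theta,x)$ of $L_\lambda u+\varsigma g(u)=0$. The upper bound in \eqref{eqn:event} is required
for all $\theta$, and the lower bound is imposed on the first harmonic. The equation bounds
$\partial_\theta^2u$, so $\Omega_n$ is again closed.

Apply Lemma~\ref{lem:green} at the energies $l^2\lambda_0$ with $l\leq l_0$ odd. It shows that
$G=R_{\lambda_0,r_0}$ is independent of large $r_0$ in case (K) as well, and that it satisfies
$L_{\lambda_0}G=1$ and \eqref{eqn:close}. Both $G$ and $W_y$ act on each harmonic separately. On the
first harmonic, \eqref{eqn:limit} holds with $\psi$ replaced by $\sqrt2\cos(\theta)\psi$.

On the closed complementary subspace of the harmonics $l\geq3$, the operator $1+GW_{y_*}$ is
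injective. For $l\leq l_0$ this follows from the invertibility of $S_l(y_*)$. For $l>l_0$ it holds
because $l^2\lambda_0$ lies above the spectrum of $H+W_{y_*}$. Since $GW_{y_*}$ is compact,
$1+GW_y$ has a uniformly bounded inverse on this subspace for $y$ near $y_*$. The left-hand side of
\eqref{eqn:limit} is therefore $O(\nu)$ there. Thus \eqref{eqn:limit} holds on the whole space, and
the rest of the proof is unchanged. The lower bound on the first harmonic ensures that the period
$2\pi/\sqrt\lambda$ is minimal.
\end{proof}

\begin{remark}
It is essential that the nonlinearity acts at arbitrarily distant sites. Let $N=1$, and suppose that
$|u|^{p-2}u$ in \eqref{eqn:nls} is multiplied by a finitely supported coefficient. A solution in
$\ell^2$ then solves the linear equation near $+\infty$. For the dense $G_\delta$ set of energies in
\cite{DMS,G} it must vanish there, and by recursion it vanishes identically. At these energies, the
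solutions of Theorem~\ref{thm2} owe their existence to the nonlinear term in their exponentially
small tails.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} M.~Aizenman, Localization at weak disorder: some elementary bounds,
\emph{Rev. Math. Phys.} 6 (1994), 1163--1182.

\bibitem{AF1} C.~Albanese and J.~Fr\"ohlich, Periodic solutions of some infinite-dimensional
Hamiltonian systems associated with non-linear partial difference equations I,
\emph{Comm. Math. Phys.} 116 (1988), 475--502.

\bibitem{AF2} C.~Albanese and J.~Fr\"ohlich, Perturbation theory for periodic orbits in a class of
infinite dimensional Hamiltonian systems, \emph{Comm. Math. Phys.} 138 (1991), 193--205.

\bibitem{AFS} C.~Albanese, J.~Fr\"ohlich and T.~Spencer, Periodic solutions of some
infinite-dimensional Hamiltonian systems associated with non-linear partial difference equations II,
\emph{Comm. Math. Phys.} 119 (1988), 677--699.

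\bibitem{BW} J.~Bourgain and W.-M.~Wang, Quasi-periodic solutions of nonlinear random Schr\"odinger
equations, \emph{J. Eur. Math. Soc.} 10 (2008), 1--45.

\bibitem{BCN} H.~Brezis, J.-M.~Coron and L.~Nirenberg, Free vibrations for a nonlinear wave equation
and a theorem of P.~Rabinowitz, \emph{Comm. Pure Appl. Math.} 33 (1980), 667--684.

\bibitem{Bu} V.~Bucaj, D.~Damanik, J.~Fillman, V.~Gerbuz, T.~VandenBoom, F.~Wang and Z.~Zhang,
Localization for the one-dimensional Anderson model via positivity and large deviations for the
Lyapunov exponent, \emph{Trans. Amer. Math. Soc.} 372 (2019), 3619--3667.

\bibitem{CHK} J.-M.~Combes, P.~D.~Hislop and F.~Klopp, An optimal Wegner estimate and its
application to the global continuity of the integrated density of states for random Schr\"odinger
operators, \emph{Duke Math. J.} 140 (2007), 469--498.

\bibitem{CT} J.-M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle
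Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.

\bibitem{DJLS} R.~del Rio, S.~Jitomirskaya, Y.~Last and B.~Simon, Operators with singular continuous
spectrum IV: Hausdorff dimensions, rank one perturbations, and localization,
\emph{J. Anal. Math.} 69 (1996), 153--200.

\bibitem{DMS} R.~del Rio, N.~Makarov and B.~Simon, Operators with singular continuous spectrum II:
rank one operators, \emph{Comm. Math. Phys.} 165 (1994), 59--67.

\bibitem{DE} A.~Dietlein and A.~Elgart, Level spacing and Poisson statistics for continuum random
Schr\"odinger operators, \emph{J. Eur. Math. Soc.} 23 (2021), 1257--1293.

\bibitem{DK} H.~von Dreifus and A.~Klein, A new proof of localization in the Anderson tight binding
model, \emph{Comm. Math. Phys.} 124 (1989), 285--299.

\bibitem{EW} G.~Ev\'equoz and T.~Weth, Dual variational methods and nonvanishing for the nonlinear
Helmholtz equation, \emph{Adv. Math.} 280 (2015), 690--728.

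\bibitem{FM} F.~Ficek and M.~Maliborski, Trees, trunks, and branches -- bifurcation structure of
time-periodic solutions to $u_{tt}-u_{xx}\pm u^3=0$, arXiv:2408.05158.

\bibitem{FKS} S.~Fishman, Y.~Krivolapov and A.~Soffer, The nonlinear Schr\"odinger equation with a
random potential: results and puzzles, \emph{Nonlinearity} 25 (2012), R53--R72.

\bibitem{FSW} J.~Fr\"ohlich, T.~Spencer and C.~E.~Wayne, Localization in disordered, nonlinear
dynamical systems, \emph{J. Stat. Phys.} 42 (1986), 247--274.

\bibitem{GD} F.~Germinet and S.~De Bi\`evre, Dynamical localization for discrete and continuous
random Schr\"odinger operators, \emph{Comm. Math. Phys.} 194 (1998), 323--341.

\bibitem{GK} F.~Germinet and A.~Klein, Bootstrap multiscale analysis and localization in random
media, \emph{Comm. Math. Phys.} 222 (2001), 415--448.

\bibitem{G} A.~Ya.~Gordon, Pure point spectrum under 1-parameter perturbations and instability of
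Anderson localization, \emph{Comm. Math. Phys.} 164 (1994), 489--505.

\bibitem{JK} S.~Jitomirskaya and H.~Kr\"uger, Exponential dynamical localization for the almost
Mathieu operator, \emph{Comm. Math. Phys.} 322 (2013), 877--882.

\bibitem{KA} G.~Kopidakis and S.~Aubry, Discrete breathers and delocalization in nonlinear
disordered systems, \emph{Phys. Rev. Lett.} 84 (2000), 3236--3239.

\bibitem{KS} H.~Kunz and B.~Souillard, Sur le spectre des op\'erateurs aux diff\'erences finies
al\'eatoires, \emph{Comm. Math. Phys.} 78 (1980), 201--246.

\bibitem{LW} W.~Liu and W.-M.~Wang, Nonlinear Anderson localized states at arbitrary disorder,
\emph{Comm. Math. Phys.} 405 (2024).

\bibitem{P} A.~Pankov, Periodic nonlinear Schr\"odinger equation with application to photonic
crystals, \emph{Milan J. Math.} 73 (2005), 259--287.

\bibitem{R} P.~H.~Rabinowitz, Periodic solutions of nonlinear hyperbolic partial differential
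equations, \emph{Comm. Pure Appl. Math.} 20 (1967), 145--205.

\bibitem{S} B.~Simon, Cyclic vectors in the Anderson model, \emph{Rev. Math. Phys.} 6 (1994),
1183--1185.

\bibitem{SW} B.~Simon and T.~Wolff, Singular continuous spectrum under rank one perturbations and
localization for random Hamiltonians, \emph{Comm. Pure Appl. Math.} 39 (1986), 75--90.

\bibitem{W} F.~Wegner, Bounds on the density of states in disordered systems,
\emph{Z. Phys. B} 44 (1981), 9--15.

\end{thebibliography}

\end{document}
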